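\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,url}

\newcommand{\la}[1]{\lambda #1.}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\be}{{\beta\eta}}
\newcommand{\tob}{\to_\beta}
\newcommand{\toe}{\to_\eta}
\newcommand{\tobe}{\to_\be}
\newcommand{\tow}{\to_w}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbf I}
\newcommand{\PP}{\mathbf P}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\env}[1]{\langle #1\rangle}
\newcommand{\gd}{\mathrel{\triangleright}}

\title{Solution Sets of Reduction, Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

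\begin{abstract}
Every recursively enumerable (r.e.) set of closed $\lambda$-terms that is closed
under conversion is the set of solutions $M$ of an equation $PM=Q$. In Problem~55
of the RTA list, posed in 1993, Statman asks which sets arise when the equation
is replaced by a reduction $Q\to^*PM$. We prove that they are exactly the r.e.\
sets closed under reduction, and that one closed term $P$ serves for all of them.
For $\be$ reduction, $Q$ can be taken closed. For $\beta$ reduction, the same
answer holds for the closed solutions, using a term $Q$ with one free variable,
which cannot be avoided. For $\beta$ and closed $Q$ we isolate a further
finiteness condition. It is always necessary, and it is sufficient for sets
closed under weak head expansion.
\end{abstract}

\section{Introduction}

Equations in the $\lambda$-calculus are as expressive as they could be. The
closed solutions $M$ of an equation $PM=_\beta Q$ form an r.e.\ set closed under
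conversion, and every such set is obtained in this
way~\cite{Sta89,SB99}. Conversion, however, forgets the direction of computation.
Problem~55 of the RTA list of open problems~\cite{RTA}, due to Statman, asks for
the directed counterpart of this theorem:
\begin{center}
\emph{In the $\lambda$-calculus, which sets have the form
$\{M\mid Q\to^*PM\}$?}
\end{center}
Such a \emph{solution set} is r.e.\ and closed under reduction. The difficulty
is the converse. A term $Q$ that enumerates a set has to compute its elements,
and reduction may stop at any time. Thus the intermediate stages of the
computation tend to be solutions as well. Moreover, $Q$ has to remember how far
the enumeration has gone, while the operator $P$ must be the same term every time.

\paragraph{This paper.}
We answer the question for $\be$ and for $\beta$ reduction. There is a fixed
closed term $\PP$ such that, for every r.e.\ set $\X$ of closed terms, the
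following hold.
\begin{enumerate}
\item If $\X$ is closed under $\be$ reduction, then
$\X=\{M\mid Q\tobe^*\PP M\}$ for some closed $Q$ (Theorem~\ref{thm:be}).
\item If $\X$ is closed under $\beta$ reduction, then
$\X=\{M\text{ closed}\mid Q\tob^*\PP M\}$ for some $Q$ with at most one free
variable (Theorem~\ref{thm:b}).
\end{enumerate}

\paragraph{Closed terms and $\beta$.}
The problem as posed does not require $Q$ to be closed. If one adds this
requirement and works without $\eta$, the answer changes: not even the set of
Church numerals is a solution set. We show that solution sets must then be
\emph{finitely based}, and that this is the only further obstruction for sets
closed under weak head expansion (Theorem~\ref{thm:closed}). These include all
sets closed under conversion. For the remaining sets we do not have an exact
description in this variant. We do show that closure conditions cannot provide
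one, because its solution sets are not closed under intersection.

\paragraph{Generators and guards.}
The proofs combine two constructions. A \emph{generator} produces a sequence of
arguments for $\PP$. It stores its counter in a nest of redexes that weak head
reduction can use, but that internal reduction can collapse to a constant.
A \emph{guard} is a variable $x$ attached to every unfinished part of the
computation of an argument. Unwanted reducts are then recognized by the presence
of $x$, and the side condition of the $\eta$ rule filters them out.
Head factorization is what allows us to control \emph{all} reducts of these terms
by inspecting a single reduction sequence.

\paragraph{Related work.}
Solution sets of equations are studied by Statman~\cite{Sta89} and by Statman and
Barendregt~\cite{SB99}, the latter using the terms introduced by
Plotkin~\cite{Plo74}. These results work up to conversion, and so do not separate
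a term from its expansions. Reducing enumerators~\cite{Bar92} do respect the
direction of reduction, but they put no restriction on the terms met along the
way. We are not aware of an earlier answer to Problem~55. In combinatory logic,
Statman~\cite{Sta93} proves that there are no $P$ and $Q$ such that $Q\to^*PM$
for all closed $M$. Hence our theorems fail there.

We use several standard tools. Head factorization is in
Barendregt's book~\cite{Bar84}, with short proofs by Takahashi~\cite{Tak95} and
by Accattoli, Faggian, and Guerrieri~\cite{AFG19}. Our interpreter is a variant
of the usual self-interpreters~\cite{Bar91,Mog92}, based on de~Bruijn indices,
environments, and Scott's encoding of data. The necessity of finite bases rests
on the folklore subterm property of weak head reduction.

\section{The $\lambda$-Calculus}

Terms are taken up to renaming of bound variables, and $M\sub yN$ is
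capture-avoiding substitution. For a finite set $\Gamma$ of variables,
$\Lambda(\Gamma)$ is the set of terms $M$ with $\fv(M)\subseteq\Gamma$. We use
\[
\I=\la zz,\qquad [M,N]=\la z\,zMN,\qquad
\num0=\I,\qquad \num{n+1}=[\la{ab}b,\ \num n].
\]
For $r\in\{\beta,\be\}$, terms $P,Q$, and a set $\X$ of terms, let
\[
\Sol_r(P,Q)=\{M\mid Q\to_r^*PM\},\qquad
\Red_r\X=\{M\mid N\to_r^*M\text{ for some }N\in\X\}.
\]
We call $\X$ \emph{$r$-closed} if $\Red_r\X=\X$. Clearly $\Sol_r(P,Q)$ is r.e.,
$r$-closed, and included in $\Lambda(\fv(Q))$.

A \emph{head step} $\to_h$ contracts the displayed redex in
$\la{y_1\dots y_m}(\la yM)NN_1\dots N_k$, and a step $\to_{\neg h}$ contracts any
other $\beta$-redex. We rely on four classic results, all in~\cite{Bar84}.
\begin{itemize}
\item \emph{Confluence}: $\tob$ and $\tobe$ are confluent.
\item \emph{Postponement of $\eta$}: if $M\tobe^*N$ then $M\tob^*L\toe^*N$ for
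some $L$. Note that $\fv(L)=\fv(N)$, as $\eta$ steps preserve free variables.
\item \emph{Head factorization} (see also~\cite{Tak95,AFG19}): if $M\tob^*N$ then
$M\to_h^*\cdot\to_{\neg h}^*N$.
\item \emph{Definability}: for every total computable
$f:\mathbb N\to\mathbb N$ there is a closed $F$ such that
$F\num n=_\beta\num{f(n)}$ for all $n$.
\end{itemize}

\paragraph{Weak head reduction.}
A \emph{weak head step} $\tow$ is a head step with $m=0$. This reduction is
deterministic. If $M\tow M'$ then $MN\tow M'N$ and $M\sub yN\tow M'\sub yN$.
We use factorization in the following form.

\begin{lemma}[Decomposition]\label{l:dec}
Let $M\tob^*N$.
\begin{enumerate}
\item \emph{Variable}: if $N=y$ then $M\tow^*y$.
\item \emph{Abstraction}: if $N=\la yN_0$ then $M\tow^*\la yL_0$ with
$L_0\tob^*N_0$.
\item \emph{Application}: if $N=N_1N_2$ then $M\tow^*L_1L_2$ with
$L_1\tob^*N_1$ and $L_2\tob^*N_2$.
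\end{enumerate}
\end{lemma}
\begin{proof}
Factorize the reduction as $M\to_h^*L'\to_{\neg h}^*N$. Let $L$ be the first
abstraction in the head part, or $L'$ if there is none. Then $M\tow^*L$.
No step after $L$ is at the root: an abstraction stays an abstraction, and a root
step is a head step. So $L$ and $N$ have the same top constructor, and the
components of $L$ reduce to those of $N$.\qed
\end{proof}

\paragraph{Data.}
Consider finite trees over symbols $\mathsf f_1,\dots,\mathsf f_m$ of fixed
arities. The \emph{Scott code} of a tree is the closed $\beta$-normal term
defined by
\[
\code{\mathsf f_i(t_1,\dots,t_k)}
=\la{a_1\dots a_m}\,a_i\code{t_1}\dots\code{t_k}.
\]

\begin{lemma}[Data]\label{l:data}\hfill
\begin{enumerate}
\item \emph{Case analysis}: let $C=_\beta\code{\mathsf f_i(t_1,\dots,t_k)}$.
For all terms $A_1,\dots,A_m$ there are terms $C_j=_\beta\code{t_j}$ such that
$CA_1\dots A_m\tow^*A_iC_1\dots C_k$.
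\item \emph{Enumeration}: for every computable sequence $(t_n)_{n\in\mathbb N}$
of trees there is a closed $D$ such that $D\num n=_\beta\code{t_n}$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Take fresh variables $a_1,\dots,a_m$. By confluence, $Ca_1\dots a_m$
reduces to the normal form $a_i\code{t_1}\dots\code{t_k}$. Using
Lemma~\ref{l:dec} $k+1$ times, we obtain
$Ca_1\dots a_m\tow^*a_iC'_1\dots C'_k$ with $C'_j\tob^*\code{t_j}$.
Now substitute $A_1,\dots,A_m$ for $a_1,\dots,a_m$, recalling that codes are
closed.
\item Fix an effective numbering $\#$ of trees. The root symbol of $t$ and the
numbers of its immediate subtrees are computable from $\#t$. Definability and a
fixed point combinator then give a closed $D'$ such that
\[
D'\,\num{\#\mathsf f_i(t_1,\dots,t_k)}=_\beta
\la{a_1\dots a_m}\,a_i(D'\,\num{\#t_1})\dots(D'\,\num{\#t_k}).
\]
By induction, $D'\,\num{\#t}=_\beta\code t$. Compose $D'$ with a term defining
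$n\mapsto\#t_n$.\qed
\end{enumerate}
\end{proof}

In Point~1 the selected branch is $A_i$ \emph{itself}, although $C$ is only known
up to conversion. This is why we need no control over the term $D$ of Point~2.

\section{Generators and Guards, Abstractly}\label{s:abs}

This section isolates the properties that yield exact solution sets. Terms
having these properties are built in Sect.~\ref{s:conc}.

\subsection{Generators}

\begin{definition}[Generator]
A term $Q$ is a \emph{$P$-generator} of a sequence of terms
$(B_n)_{n\in\mathbb N}$ if it satisfies:
\begin{enumerate}
\item \emph{Divergence}: the weak head reduction from $Q$ is infinite.
\item \emph{Recurrence}: $Q\tob^*PB_n$ for every $n$.
\item \emph{Selectivity}: if $Q\tow^*AB$ and $A\tobe^*P$, then $B=B_n$ for some
$n$.
\end{enumerate}
\end{definition}

\begin{proposition}[Solutions of a generator]\label{p:gen}
Let $Q$ be a $P$-generator of $(B_n)$. Then every $\beta$-reduct of $Q$ is an
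application, and $\Sol_r(P,Q)=\Red_r\{B_n\mid n\in\mathbb N\}$ for
$r\in\{\beta,\be\}$.
\end{proposition}
\begin{proof}
By divergence, every weak head reduct of $Q$ is an application. By
Lemma~\ref{l:dec}, so is every $\beta$-reduct.

The inclusion $\supseteq$ follows from recurrence. Conversely, let
$Q\to_r^*PM$. By postponement, $Q\tob^*L_1L_2\toe^*PM$, with no $\eta$ steps if
$r=\beta$. An $\eta$ step from an application takes place in one of its
components, so $L_1\toe^*P$ and $L_2\toe^*M$. Lemma~\ref{l:dec} gives
$Q\tow^*AB$ with $A\tob^*L_1$ and $B\tob^*L_2$. By selectivity $B=B_n$ for some
$n$, and $B_n\to_r^*M$.\qed
\end{proof}

\subsection{Guards}

Fix a variable $x$, the \emph{guard}. In this subsection, bound variables are
chosen different from $x$.

\begin{definition}[Guarded form]
The relation $N\gd M$, read \emph{$N$ is a guarded form of $M$}, is defined
inductively by the rules
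\begin{gather*}
\frac{y\ne x}{y\gd y}\ \mathsf{var}\qquad
\frac{N\gd M}{\la yN\gd\la yM}\ \mathsf{abs}\qquad
\frac{N_1\gd M_1\quad N_2\gd M_2}{N_1N_2\gd M_1M_2}\ \mathsf{app}\\[4pt]
\frac{G\tow^*\la gN\qquad N\sub gx\gd M}{Gx\gd M}\ \mathsf{guard}
\end{gather*}
\end{definition}

Rule $\mathsf{guard}$ inserts an arbitrary auxiliary computation $G$. The
argument $x$ can be consumed only when that computation has returned an
abstraction.

\begin{proposition}[Properties of guarded forms]\label{p:guard}
Let $N\gd M$.
\begin{enumerate}
\item \emph{Evaluation}: $N\tob^*M$ and $x\notin\fv(M)$.
\item \emph{Substitutivity}: if $N'\gd M'$ and $y\ne x$, then
$N\sub y{N'}\gd M\sub y{M'}$.
\item \emph{Simulation}: if $N\tow N'$, then $N'\gd M'$ for some $M'$ such that
$M\tob^*M'$.
\item \emph{Exactness}: let $r\in\{\beta,\be\}$. If $N\to_r^*L$ and
$x\notin\fv(L)$, then $M\to_r^*L$.
\end{enumerate}
\end{proposition}
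\begin{proof}
The first three points are by induction on the derivation of $N\gd M$.
\begin{enumerate}
\item The first three rules are immediate. For $\mathsf{guard}$, if
$G\tow^*\la gN_0$ then $Gx\tob^*N_0\sub gx$, and the induction hypothesis
applies.

\item Again only $\mathsf{guard}$ needs an argument. Let $G\tow^*\la gN_0$ and
$N_0\sub gx\gd M$, with $g$ fresh. Then
$G\sub y{N'}\tow^*\la g(N_0\sub y{N'})$. As $y\neq x$, the induction hypothesis
gives
\[
N_0\sub y{N'}\sub gx=N_0\sub gx\sub y{N'}\gd M\sub y{M'}.
\]
Conclude by $\mathsf{guard}$.

\item The term $N$ is an application, so there are two cases.
\begin{itemize}
\item \emph{Rule $\mathsf{app}$}: $N=N_1N_2$ and $M=M_1M_2$. If $N_1$ is not an
abstraction, the step is a weak head step of $N_1$, and we use the induction
hypothesis. If $N_1=\la yN_0$, then $N_1\gd M_1$ comes from $\mathsf{abs}$, so
$M_1=\la yM_0$ with $N_0\gd M_0$. By Point~2,
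$N'=N_0\sub y{N_2}\gd M_0\sub y{M_2}$, and the latter is a reduct of $M$.
\item \emph{Rule $\mathsf{guard}$}: $N=Gx$ with $G\tow^*\la gN_0$. If this
reduction is empty, then $N'=N_0\sub gx\gd M$. Otherwise
$G\tow G'\tow^*\la gN_0$. By determinism $N'=G'x$, and $G'x\gd M$ by
$\mathsf{guard}$.
\end{itemize}

\item First let $r=\beta$. We argue by induction on $L$, for all $N$ and $M$.
Lemma~\ref{l:dec} gives $N\tow^*N'$, where $N'$ has the top constructor of $L$
and its components reduce to those of $L$. By Point~3, $N'\gd M'$ with
$M\tob^*M'$. The last rule deriving $N'\gd M'$ is not $\mathsf{guard}$.
Indeed, $N'=Gx$ would force $L=L_1x$, whereas $x\notin\fv(L)$. So either
$M'=N'=L$ is a variable, or $M'$ has the top constructor of $N'$ and their
components are related by $\gd$. In the latter case, the induction hypothesis
shows that the components of $M'$ reduce to those of $L$. In both cases
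$M\tob^*M'\tob^*L$.

For $r=\be$, postponement gives $N\tob^*L'\toe^*L$ with $\fv(L')=\fv(L)$. By the
case of $\beta$, we have $M\tob^*L'\toe^*L$.\qed
\end{enumerate}
\end{proof}

\begin{theorem}[Guarded generation]\label{thm:abs}
Let $P$ be closed, let $Q$ be a $P$-generator of $(B_n)$, and let $B_n\gd M_n$
for all $n$. Put $\X=\{M_n\mid n\in\mathbb N\}$. Then:
\begin{enumerate}
\item \emph{Filtering}: $\{M\in\Sol_r(P,Q)\mid x\notin\fv(M)\}=\Red_r\X$ for
$r\in\{\beta,\be\}$.
\item \emph{Discharging}: $\Sol_\be(P,\la x\,Qx)=\Red_\be\X$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item By Proposition~\ref{p:gen}, the left side consists of the $r$-reducts of
the terms $B_n$ in which $x$ is not free. By evaluation and exactness, these are
the $r$-reducts of the terms $M_n$.

\item By Point~1, it suffices to show that $\la xQx\tobe^*PM$ if and only if
$Q\tobe^*PM$ and $x\notin\fv(M)$. From right to left,
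$\la xQx\tobe^*\la xPMx\toe PM$.

From left to right, $x$ is not free in $\la xQx$, hence not in $M$. No
$\beta$-reduct of $Q$ is an abstraction, so postponement gives
\[
\la xQx\tob^*\la xLx\toe^*PM\qquad\text{with } Q\tob^*L.
\]
As $PM$ is an application, some $\eta$ step is at the root. The $\eta$ steps
before the first such step all lie in $L$, and turn it into some $L'$. The root
step yields $L'$. Thus $Q\tob^*L\toe^*L'\toe^*PM$.\qed
\end{enumerate}
\end{proof}

\section{Generators and Guards, Concretely}\label{s:conc}

\paragraph{A generator with a collapsible counter.}
Let $Z$ be a closed term and let $S$ be a term with $\fv(S)\subseteq\{y\}$. They
determine closed terms $Z_0=Z$ and $Z_{n+1}=S\sub y{Z_n}$. Define the closed terms
\[
W=\la{wh}\,hZ\,(ww(\la y\,hS)),\qquad
O=\la{ykd}\,kd,\qquad
P_{Z,S}=\la e\,WWO\I.
\]

\begin{proposition}[Existence of generators]\label{p:exist}
For every term $B$ there is a $P_{Z,S}$-generator $Q$ of the sequence
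$B_n=B\sub y{Z_n}$, with $\fv(Q)=\fv(B)\setminus\{y\}$.
\end{proposition}
\begin{proof}
Write $P$ for $P_{Z,S}$. Choosing $k,d,e$ not free in $B$, let
\begin{align*}
H_0&=\la{ykd}(\la e\,kd)B, & H_{n+1}&=\la y\,H_nS, & U_n&=WWH_n,\\
O_0&=O, & O_{n+1}&=\la y\,O_nS, & V_n&=WWO_n,
\end{align*}
and $Q=U_0\I$. Note that $P=\la eV_0\I$. Since $H_{n+1}Z_m\tow H_nZ_{m+1}$, and
likewise for $O_{n+1}$, we have
\begin{align}
U_n&\tow^2H_nZ_0U_{n+1}\tow^nH_0Z_nU_{n+1}
\tow^2\la d(\la e\,U_{n+1}d)B_n,\label{eq:U}\\
V_n&\tow^2O_nZ_0V_{n+1}\tow^nO_0Z_nV_{n+1}
\tow^2\la d\,V_{n+1}d.\label{eq:V}
\end{align}
Moreover $H_0\tob O$ and $\la yOS\tob O$. By induction $H_n\tob^*O$, so the
counter collapses:
\begin{equation}\label{eq:collapse}
U_n\tob^*V_0\qquad\text{for all }n.
\end{equation}
We check the three conditions.
\begin{itemize}
\item \emph{Divergence}: by~\eqref{eq:U}, the weak head reduction from $Q$ is the
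concatenation of the infinitely many segments
\[
U_n\I\tow^*(\la d(\la e\,U_{n+1}d)B_n)\I
\tow(\la e\,U_{n+1}\I)B_n\tow U_{n+1}\I.
\]
\item \emph{Recurrence}: by~\eqref{eq:collapse},
$(\la eU_{n+1}\I)B_n\tob^*PB_n$.
\item \emph{Selectivity}: a weak head reduct of $Q$ is either
$(\la eU_{n+1}\I)B_n$, or $R\I$ where $R$ is a term of the
reduction~\eqref{eq:U}. It suffices to show that $R\tobe^*P$ is impossible.

Suppose otherwise, and let $d$ be fresh. Then $Rd\tobe^*Pd\tob V_0\I$.
By~\eqref{eq:U} and~\eqref{eq:collapse}, also $Rd\tob^*U_{n+1}d\tob^*V_0d$. As
$V_0\I$ is closed, confluence gives a closed $\be$-reduct of $V_0d$, and
postponement then gives a closed $\beta$-reduct. But by~\eqref{eq:V}, every weak
head reduct of $V_0d$ has the form $Ld$. By Lemma~\ref{l:dec}, so does every
$\beta$-reduct. This is a contradiction.\qed
\end{itemize}
\end{proof}

We write $\PP$ for $P_{Z,S}$ with $Z=\I$ and $S=[\la{ab}b,\ y]$. For this choice,
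$Z_n=\num n$.

\paragraph{A guarded interpreter.}
We represent terms by de~Bruijn trees, over four symbols taken in this order:
\[
t,u\;::=\;\mathsf{zero}\mid\mathsf{up}(t)\mid\mathsf{lam}(t)\mid\mathsf{ap}(t,u).
\]
Given a list $\rho$ of variables different from $x$, the term $\den t\rho$ is
defined by
\begin{align*}
\den{\mathsf{zero}}(z,\rho)&=z, &
\den{\mathsf{lam}(t)}\rho&=\la v\,\den t(v,\rho)\quad(v\text{ fresh}),\\
\den{\mathsf{up}(t)}(z,\rho)&=\den t\rho, &
\den{\mathsf{ap}(t,u)}\rho&=(\den t\rho)(\den u\rho).
\end{align*}
It is undefined if the list runs out. From a term $M$ whose free variables occur
in $\rho$, one can compute a tree $t$ with $\den t\rho=M$. Lists are represented
by $\env{}=\I$ and $\env{z,\rho}=[z,\env\rho]$. The interpreter is $J=TT$, where
$T=\la{jcl}\,cA_1A_2A_3A_4$ and
\begin{align*}
A_1&=l\,(\la{abg}\,a), & A_3&=\la{sgv}\,jjs\,[v,l]\,g,\\
A_2&=\la s\,l\,(\la{ab}\,jjsb), & A_4&=\la{sug}\,jjslg\,(jjulg).
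\end{align*}
Here $c$ receives a tree and $l$ a list. The variable $g$ receives the guard,
after all the work on the current node has been done.

\begin{proposition}[Guarded interpretation]\label{p:int}
If $C=_\beta\code t$ and $\den t\rho$ is defined, then
$JC\env\rho\,x\gd\den t\rho$.
\end{proposition}
\begin{proof}
We prove by induction on $t$, for all $C$ and $\rho$, that
\[
JC\env\rho\tow^*\la gN\quad\text{for some $N$ such that}\quad
N\sub gx\gd\den t\rho.
\]
The statement then follows by $\mathsf{guard}$. We have
$JC\env\rho\tow^3CA'_1A'_2A'_3A'_4$, where $A'_i=A_i\sub jT\sub l{\env\rho}$.
By Lemma~\ref{l:data}.1, weak head reduction continues to the branch for the root
of $t$, applied to terms $C_j$ convertible to the codes of the subtrees. Below,
$g$ and $v$ are fresh. Cases:
\begin{itemize}
\item $t=\mathsf{zero}$ and $\rho=(z,\rho')$. Then $A'_1\tow^*\la gz$, and
$z\gd z$.
\item $t=\mathsf{up}(t_1)$ and $\rho=(z,\rho')$. Then
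$A'_2C_1\tow^*JC_1\env{\rho'}$, and we use the induction hypothesis.
\item $t=\mathsf{lam}(t_1)$. Then $A'_3C_1\tow\la g\la v\,JC_1\env{v,\rho}g$.
The induction hypothesis and $\mathsf{guard}$ give
$JC_1\env{v,\rho}x\gd\den{t_1}(v,\rho)$. Apply $\mathsf{abs}$.
\item $t=\mathsf{ap}(t_1,t_2)$. Then
$A'_4C_1C_2\tow^2\la g\,JC_1\env\rho g\,(JC_2\env\rho g)$.
The induction hypothesis and $\mathsf{guard}$ give
$JC_j\env\rho x\gd\den{t_j}\rho$ for $j=1,2$. Apply $\mathsf{app}$.\qed
\end{itemize}
\end{proof}

\section{Statman's Problem, Exactly}

We now assemble the two constructions. Allowing a finite set $\Gamma$ of free
variables costs nothing. The case of closed terms is $\Gamma=\emptyset$.

\begin{lemma}[Guarded enumeration]\label{l:enum}
Let $\X\subseteq\Lambda(\Gamma)$ be non-empty and r.e., and let $x\notin\Gamma$.
There are an enumeration $(M_n)$ of $\X$, terms $B_n\gd M_n$, and a
$\PP$-generator $Q\in\Lambda(\Gamma\cup\{x\})$ of $(B_n)$.
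\end{lemma}
\begin{proof}
Let $\rho$ list $\Gamma$ and let $(M_n)$ be a computable enumeration of $\X$.
Compute trees $t_n$ with $\den{t_n}\rho=M_n$, and let $D$ be given by
Lemma~\ref{l:data}.2. We may assume $y\notin\Gamma\cup\{x\}$. Apply
Proposition~\ref{p:exist} to $B=J(Dy)\env\rho\,x$. Then
$B_n=J(D\num n)\env\rho\,x\gd M_n$ by Proposition~\ref{p:int}.\qed
\end{proof}

\begin{theorem}[Solution sets for $\be$]\label{thm:be}
For $\X\subseteq\Lambda(\Gamma)$, the following are equivalent:
\begin{enumerate}
\item $\X=\Sol_\be(P,Q)$ for some terms $P$ and $Q$;
\item $\X$ is r.e.\ and closed under $\be$ reduction;
\item $\X=\Sol_\be(\PP,Q)$ for some $Q\in\Lambda(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only $2\Rightarrow3$ needs a proof. If $\X$ is empty, take $\I$. Otherwise take
$\la xQx$, with $Q$ given by Lemma~\ref{l:enum}, and apply
Theorem~\ref{thm:abs}.2.\qed
\end{proof}

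Every solution set lies in some $\Lambda(\Gamma)$, so this describes all solution
sets for $\be$.

\begin{theorem}[Solution sets for $\beta$]\label{thm:b}
For $\X\subseteq\Lambda(\Gamma)$ and $x\notin\Gamma$, the following are
equivalent:
\begin{enumerate}
\item $\X=\Sol_\beta(P,Q)\cap\Lambda(\Gamma)$ for some terms $P$ and $Q$;
\item $\X$ is r.e.\ and closed under $\beta$ reduction;
\item $\X=\Sol_\beta(\PP,Q)\cap\Lambda(\Gamma)$ for some
$Q\in\Lambda(\Gamma\cup\{x\})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Again only $2\Rightarrow3$ needs a proof, and $\I$ handles the empty set.
Otherwise take $Q$ from Lemma~\ref{l:enum}. A member of $\Sol_\beta(\PP,Q)$ lies
in $\Lambda(\Gamma)$ exactly when $x$ is not free in it, so
Theorem~\ref{thm:abs}.1 applies.\qed
\end{proof}

For $\Gamma=\emptyset$, the free variable can be traded for a larger context:
$\X$ is the set of closed $M$ such that the closed term $\la xQ$ $\beta$-reduces
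to $\la x\PP M$.

\section{Closed Terms and $\beta$ Reduction}

Here $Q$ is closed and $\eta$ is not available, so there is no way to filter
solutions. A new restriction appears, because weak head reduction can only
assemble instances of subterms of $Q$.

\begin{definition}[Finitely based and saturated sets]
For a finite set $\F$ of terms, let $\Cl(\F)$ be the least set of closed terms
that contains $F\sub{y_1}{N_1}\dots\sub{y_k}{N_k}$ whenever $F\in\F$,
$\fv(F)=\{y_1,\dots,y_k\}$, and $N_1,\dots,N_k\in\Cl(\F)$. A set $\X$ of closed
terms is:
\begin{itemize}
\item \emph{finitely based} if $\X\subseteq\Red_\beta(\X\cap\Cl(\F))$ for some
finite $\F$;
\item \emph{saturated} if it contains every closed $N$ such that $N\tow M$ for
some $M\in\X$.
\end{itemize}
\end{definition}

\begin{theorem}[Closed solution sets for $\beta$]\label{thm:closed}\hfill
\begin{enumerate}
\item \emph{Necessity}: if $Q$ is closed, then $\Sol_\beta(P,Q)$ is r.e.,
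$\beta$-closed, and finitely based.
\item \emph{Sufficiency}: every saturated set with these three properties is
$\Sol_\beta(\PP,Q)$ for some closed $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Let $\F$ consist of the subterms of $Q$ and of $z_1z_2$, where $z_1,z_2$
are distinct variables. By induction, every member of $\Cl(\F)$ is obtained by
substituting members of $\Cl(\F)$ in some $F\in\F$ that is not a variable. Since
$\F$ is closed under subterms, it follows that:
\begin{itemize}
\item $N_1N_2\in\Cl(\F)$ if and only if $N_1,N_2\in\Cl(\F)$;
\item if $\la yM$ and $N$ are in $\Cl(\F)$, then so is $M\sub yN$.
\end{itemize}
Hence $\Cl(\F)$, which contains $Q$, is closed under $\tow$. Now let
$Q\tob^*PM$. Lemma~\ref{l:dec} gives $Q\tow^*AB$ with $A\tob^*P$ and
$B\tob^*M$. So $M$ is a reduct of $B$, and $B\in\Sol_\beta(P,Q)\cap\Cl(\F)$.

\item Let $\X$ be such a set, which we may assume non-empty, and let
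$\F=\{F_1,\dots,F_m\}$ witness that it is finitely based. Give $F_i$ a symbol
$\mathsf f_i$, whose arity $k$ is the number of its free variables
$y_1,\dots,y_k$. Each tree $t=\mathsf f_i(t_1,\dots,t_k)$ denotes the term
$N_t=F_i\sub{y_1}{N_{t_1}}\dots\sub{y_k}{N_{t_k}}$, and these terms make up
$\Cl(\F)$. Let $E=T'T'$, where $T'=\la{jc}\,cE_1\dots E_m$ and
\[
E_i=\la{s_1\dots s_kq}\;jjs_1(\la{y_1}\,\cdots\,jjs_k(\la{y_k}\,qF_i)\cdots).
\]
For $k=0$ this means $E_i=\la q\,qF_i$.

We claim that $ECR\tow^*RN_t$ for all closed $C=_\beta\code t$ and all closed
$R$. By Lemma~\ref{l:data}.1,
\[
ECR\tow^*EC_1(\la{y_1}\,\cdots\,EC_k(\la{y_k}\,RF_i)\cdots)
\]
with closed $C_j=_\beta\code{t_j}$. By induction on $t$, the call on $C_1$ passes
$N_{t_1}$ to its continuation, and one more step substitutes it for $y_1$. After
$k$ such rounds we reach $RN_t$, as claimed.

The set of trees $t$ with $N_t\in\X$ is r.e.\ and non-empty. Enumerate it
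computably as $(t_n)$, and take $D$ from Lemma~\ref{l:data}.2. Applied to
$B=E(Dy)\I$, Propositions~\ref{p:exist} and~\ref{p:gen} give a closed $Q$ with
\[
\Sol_\beta(\PP,Q)=\Red_\beta\{E(D\num n)\I\mid n\in\mathbb N\}.
\]
By the claim, $E(D\num n)\I\tow^*N_{t_n}$. So the right side is included in $\X$,
which is saturated and $\beta$-closed. It also includes
$\Red_\beta(\X\cap\Cl(\F))$, and hence $\X$.\qed
\end{enumerate}
\end{proof}

In particular, every set defined by an equation is also defined by a reduction.

\begin{corollary}
Every r.e.\ set $\X$ of closed terms that is closed under $\beta$-conversion
between closed terms is $\Sol_\beta(\PP,Q)$ for some closed $Q$.
\end{corollary}
\begin{proof}
The set $\X$ is saturated and $\beta$-closed. By bracket abstraction, each
$M\in\X$ is a $\beta$-reduct of an applicative combination of the usual
combinators $\mathbf S$ and $\mathbf K$. That combination lies in
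$\X\cap\Cl(\{\mathbf S,\mathbf K,z_1z_2\})$, so $\X$ is finitely based.\qed
\end{proof}

\paragraph{Limits of the closed case.}
The Church numerals $c_n=\la{fa}f^na$ form a decidable $\beta$-closed set
$\mathcal N$. It shows that the free variable in Theorem~\ref{thm:b} is needed.

\begin{proposition}[Church numerals]\label{p:church}\hfill
\begin{enumerate}
\item \emph{Non-definability}: $\mathcal N$ is not of the form
$\Sol_\beta(P,Q)$ with $Q$ closed.
\item \emph{Intersection}: $\mathcal N$ is the intersection of two sets of this
form.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item The members of $\mathcal N$ are $\beta$-normal. If $\mathcal N$ were
finitely based, it would therefore be included in some $\Cl(\F)$. Substitution
does not change the number of occurrences bound by an abstraction, so this number
is bounded on $\Cl(\F)$. But $\lambda f$ binds $n$ occurrences in $c_n$.

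\item Apply Propositions~\ref{p:exist} and~\ref{p:gen} with $B=y$, $Z=c_0$, and
\[
S=\la{fa}\,f(yfa)\qquad\text{or}\qquad S=\la{fa}\,yf(fa).
\]
We obtain two solution sets $\X_1$ and $\X_2$, each consisting of the reducts of
the corresponding terms $Z_n$. In both cases $Z_n\tob^*c_n$, so
$\mathcal N\subseteq\X_1\cap\X_2$. Consider the grammars
\begin{align*}
L_1&::=a\mid fL_1\mid(\la{fa}L_1)fa\mid(\la aL_1)a,\\
L_2&::=f^ia\mid(\la{fa}L_2)f(f^{i+1}a)\mid(\la aL_2)(f^{i+1}a)
\qquad(i\ge0).
\end{align*}
Both are closed under $\tob$. For the second, note that substituting $f^{i+1}a$
for $a$ only increases the exponent displayed in a production. The terms $Z_n$
have the form $\la{fa}L_1$ in the first case and $\la{fa}L_2$ in the second, so
the same holds for all members of $\X_1$ and $\X_2$, respectively.

If the head of an $L_1$ is an abstraction, its last argument is a variable. If
the head of an $L_2$ is an abstraction, its last argument is an application. So a
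term generated by both grammars is some $f^ia$, and
$\X_1\cap\X_2\subseteq\mathcal N$.\qed
\end{enumerate}
\end{proof}

\section{Conclusions}

The sets in Statman's problem are the r.e.\ sets closed under reduction. This
holds without qualification for $\be$, and it holds for the closed solutions in
the case of $\beta$. In both cases, unfinished computations are marked by a free
variable, and factorization shows that the mark cannot disappear early.

\paragraph{Range of application.}
Two variants are not fully covered. For $\beta$ with closed $Q$,
Theorem~\ref{thm:closed} is a characterization only among saturated sets. By
Proposition~\ref{p:church}, a general one cannot have the form ``r.e.\ and closed
under given operations'', since such conditions are preserved by intersection.
For combinatory logic, the answer must differ from ours by~\cite{Sta93}. Our
construction breaks there at~\eqref{eq:collapse}, which reduces under
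abstractions.

\begin{thebibliography}{99}

\bibitem{AFG19}
Accattoli, B., Faggian, C., Guerrieri, G.: Factorization and normalization,
essentially. In: APLAS 2019. LNCS, vol.~11893. Springer (2019)

\bibitem{Bar84}
Barendregt, H.P.: The Lambda Calculus: Its Syntax and Semantics, revised edn.
North-Holland (1984)

\bibitem{Bar91}
Barendregt, H.P.: Self-interpretation in lambda calculus.
J. Funct. Program. \textbf{1}(2) (1991)

\bibitem{Bar92}
Barendregt, H.P.: Enumerators of lambda terms are reducing.
J. Funct. Program. \textbf{2}(2) (1992)

\bibitem{Mog92}
Mogensen, T.{\AE}.: Efficient self-interpretation in lambda calculus.
J. Funct. Program. \textbf{2}(3) (1992)

\bibitem{Plo74}
Plotkin, G.D.: The $\lambda$-calculus is $\omega$-incomplete.
J. Symb. Log. \textbf{39}(2), 313--317 (1974)

\bibitem{Sta89}
Statman, R.: On sets of solutions to combinator equations.
Theor. Comput. Sci. \textbf{66}(1), 99--104 (1989)

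\bibitem{RTA}
Statman, R.: Problem \#55. The RTA List of Open Problems (June 1993),
\url{https://www.cs.tau.ac.il/~nachum/rtaloop/problems/55.pdf}

\bibitem{Sta93}
Statman, R.: Some examples of non-existent combinators.
Theor. Comput. Sci. \textbf{121}, 441--448 (1993)

\bibitem{SB99}
Statman, R., Barendregt, H.P.: Applications of Plotkin-terms: partitions and
morphisms for closed terms. J. Funct. Program. \textbf{9}(5) (1999)

\bibitem{Tak95}
Takahashi, M.: Parallel reductions in $\lambda$-calculus.
Inf. Comput. \textbf{118}(1), 120--127 (1995)

\end{thebibliography}
\end{document}
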